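\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remarks}[theorem]{Remarks}
\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\bA{\mathbf{A}}\def\bB{\mathbf{B}}\def\bC{\mathbf{C}}\def\bD{\mathbf{D}}
\def\bT{\mathbf{T}}\def\bN{\mathbf{N}}\def\bR{\mathbf{R}}
\def\CSP{\mathrm{CSP}}\def\PCSP{\mathrm{PCSP}}\def\Aut{\mathrm{Aut}}
\def\st{\mathrm{st}}\def\lead{\mathrm{lead}}\def\OO{\mathcal{O}}

\title{Amenable sandwiches for 1-in-3 versus not-all-equal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The promise problem 1-in-3 versus not-all-equal can be solved by solving linear equations over the reals and taking signs. Barto proved that no tractable finite template can replace the reals here, unless $\mathrm P=\mathrm{NP}$, and asked whether an $\omega$-categorical template can. We give a partial answer. If a template lies between 1-in-3 and the real template, and an amenable group acts on it with finitely many orbits on pairs, then its constraint satisfaction problem is NP-hard. The same holds for $t$-in-$k$. The condition on the group is satisfied by all reducts of $\omega$-categorical Ramsey structures, and of $\omega$-categorical homogeneous structures with the extension property for partial automorphisms. The general question is not settled.
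\end{abstract}

\noindent\textit{Mathematics Subject Classification (2020):} Primary 68Q17; Secondary 03C35, 20B27, 43A07.

\noindent\textit{Keywords:} Promise constraint satisfaction; $\omega$-categorical structures; amenability; ordered vector spaces.

\section{Introduction}

\subsection{Background and Questions}

Fix integers $k\ge3$ and $1\le t\le k-1$. All structures have a single $k$-ary relation unless we say otherwise, and $\bA\to\bB$ means that there is a homomorphism from $\bA$ to $\bB$. Let $\bT$ be the structure on $\{0,1\}$ whose relation consists of the tuples with exactly $t$ ones. Let $\bN$ be the structure on $\{0,1\}$ whose relation consists of the non-constant tuples. The promise problem $\PCSP(\bT,\bN)$ is to distinguish finite structures which map to $\bT$ from those which do not map to $\bN$. The basic case is $(t,k)=(1,3)$, known as \emph{1-in-3 versus not-all-equal}.

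A \emph{sandwich} is a countable structure $\bC$ with $\bT\to\bC\to\bN$. Any algorithm for $\CSP(\bC)$ solves the promise problem. Brakensiek and Guruswami \cite{BG} showed that the promise problem is in P. One way to see this is to use the structure
\[
\bR=\bigl(\R\setminus\{0\};\ x_1+\dots+x_k=0\bigr).
\]
The map $x\mapsto kx-t$ gives $\bT\to\bR$, taking signs gives $\bR\to\bN$, and $\CSP(\bR)$ is solved by Gaussian elimination. We call a sandwich \emph{linear} if it maps to $\bR$. For $(t,k)=(1,3)$ the standard tractable sandwiches, given by the equation $x+y+z=1$ on $\Z$ or on $\Q\setminus\{1/3\}$, are linear.

These examples are infinite, and necessarily so: Barto \cite{Barto} (see also \cite{BBKO}) proved that every finite sandwich for 1-in-3 versus not-all-equal has an NP-complete CSP. The infinite templates for which the algebraic theory of CSPs is best developed are the $\omega$-categorical ones. This leads to the following question from \cite{Barto}.

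\begin{question}\label{Q}
Let $(t,k)=(1,3)$. Is there an $\omega$-categorical sandwich $\bC$ with $\CSP(\bC)$ in P?
\end{question}

The finite proof does not carry over. It starts from cyclic polymorphisms, which a tractable $\omega$-categorical structure need not have: an infinite set with the relation $\ne$ has none. Moreover, $\omega$-categorical sandwiches do solve some finite promise problems which have no tractable finite sandwich. See \cite{Mottet,PRSS} for work on the relationship between the two settings, and \cite{AB} for extensions of Barto's theorem to other Boolean templates.

\subsection{Amenable structures and a hardness theorem}

We treat linear sandwiches with an amenable group of symmetries. Only the orbits on pairs are relevant.

\begin{theorem}\label{main}
Let $k\ge3$ and $1\le t\le k-1$, and let $\bC$ be a linear sandwich. Suppose that an amenable topological group acts continuously on $\bC$ by automorphisms, with finitely many orbits on $C^2$. Then $\CSP(\bC)$ is NP-hard.
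\end{theorem}

\begin{corollary}\label{omega}
If a linear sandwich $\bC$ is a first-order reduct of an $\omega$-categorical structure with amenable automorphism group, then $\CSP(\bC)$ is NP-hard.
\end{corollary}

\begin{remarks}
(i) This falls short of a full answer to Question \ref{Q} in two respects: we assume amenability, and we assume linearity. In Section \ref{finite} we show that, for amenable structures, removing the second assumption reduces to a problem about finite templates.

(ii) The class in Corollary \ref{omega} is large. It contains the reducts of $\omega$-categorical Ramsey structures \cite{KPT}, and of $\omega$-categorical homogeneous structures with the extension property for partial automorphisms \cite{KR}. It also contains the recent counterexample to the Ramsey expansion conjecture \cite[Observation 6]{BHK}. No bound on the arity of a homogeneous presentation is needed. It does not contain every $\omega$-categorical structure \cite[Corollary 3.11]{EHN}.

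(iii) Unless $\mathrm P=\mathrm{NP}$, the condition on orbits cannot be dropped from Theorem \ref{main}: consider the sandwich on $\Z$ above, with the trivial group. Nor can linearity be dropped for general $(t,k)$. If $t$ is odd and $k$ is even, the equation $x_1+\dots+x_k=1$ over $\Z/2\Z$ gives a tractable finite sandwich.
\end{remarks}

The proof runs as follows. We embed $\bC$, up to a homomorphism, in a rational vector space $E$. Each homomorphism $\bT^n\to\bC$ then becomes an affine function with coefficients in $E$. Amenability gives an invariant random ordering of $E$. As there are finitely many orbits on pairs, two elements of $\bC$ are unlikely to be very close without being infinitesimally close. This forces each affine function to have, with probability at least $1/2$, a bounded number of coefficients of the largest order of magnitude. These coefficients provide a decoding for Label Cover.

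Three of the ingredients have precedents. Evans \cite{Evans} applies a fixed point theorem to a compact space attached to a permutation module of a Ramsey structure, namely its Pontryagin dual; we use the space of orderings. The division into random blocks in Lemma \ref{noise} is the device in Peres's proof of noise stability for weighted majority \cite{Peres}. Decodings which need only respect maps that are injective on the decoded set are used for promise CSPs by Banakh and Kozik \cite{BK}.

The main results are proved in Section \ref{proofs}, and Section \ref{further} gives two consequences. The rest of this section collects the facts we quote.

\subsection{Background definitions and notation}

\subsubsection{Structures and tables}
We write $[n]=\{1,\dots,n\}$, and $C$ for the domain of $\bC$. The problem $\CSP(\bC)$ asks whether a given finite structure maps to $\bC$. By the Ryll-Nardzewski theorem, the automorphism group of an $\omega$-categorical structure has finitely many orbits on $n$-tuples for every $n$.

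We identify the elements of the direct power $\bT^n$ with subsets of $[n]$. Thus $(S_1,\dots,S_k)$ is in the relation of $\bT^n$ exactly when each $i\in[n]$ lies in exactly $t$ of the $S_j$. We call such a tuple a \emph{cover}. A \emph{table} of arity $n$ is a homomorphism $f:\bT^n\to\bC$. For $\pi:[n]\to[n']$, the \emph{minor} $f^\pi(S)=f(\pi^{-1}(S))$ is a table of arity $n'$.

\subsubsection{Amenability}
A topological group is \emph{amenable} if each of its continuous actions on a non-empty compact Hausdorff space preserves a Borel probability measure. Domains of structures are discrete, so an action on $C$ is continuous when point stabilisers are open. Automorphism groups carry the topology of pointwise convergence.

\subsubsection{Label Cover and anti-concentration}
An instance of \emph{Label Cover} with alphabets $[n]$, $[n']$ is a finite bipartite multigraph with sides $V$, $U$, together with a map $\pi_e:[n]\to[n']$ for each edge $e$. A \emph{labelling} $\ell$ maps $V$ to $[n]$ and $U$ to $[n']$. It \emph{satisfies} an edge $e$ joining $v\in V$ to $u\in U$ if $\pi_e(\ell(v))=\ell(u)$. The instance is \emph{$\varepsilon$-smooth} if, for every $v\in V$ and all distinct $i,j\in[n]$, at most a proportion $\varepsilon$ of the edges $e$ at $v$ have $\pi_e(i)=\pi_e(j)$.

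The following is the two-layer case of Khot's smooth form of the PCP and parallel repetition theorems.

\begin{theorem}[\cite{Khot}]\label{LC}
For every $\varepsilon>0$ there are $n,n'$ such that it is NP-hard to distinguish the following two cases, given an $\varepsilon$-smooth instance with alphabets $[n]$, $[n']$:
\begin{enumerate}
\item[(i)] some labelling satisfies every edge;
\item[(ii)] no labelling satisfies more than a proportion $\varepsilon$ of the edges.
\end{enumerate}
\end{theorem}

We also need Erd\H{o}s's form of the Littlewood--Offord inequality.

\begin{theorem}[\cite{Erdos}]\label{LO}
Let $y_1,\dots,y_N$ be real numbers with $|y_j|\ge y>0$. With independent uniform signs, the probability that $\sum_j\pm y_j$ lies in a given half-open interval of length $2y$ is at most $2^{-N}\binom{N}{\lfloor N/2\rfloor}\le N^{-1/2}$.
\end{theorem}

\section{Orderings}

\subsection{The vector space of a sandwich}

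\begin{definition}
For a sandwich $\bC$, let $E$ be the quotient of the $\Q$-vector space with basis $C$ by the span of the vectors $x_1+\dots+x_k$, for $(x_1,\dots,x_k)$ in the relation of $\bC$. Write $\bar x$ for the image of $x\in C$ in $E$.
\end{definition}

\begin{lemma}\label{nonzero}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\bC$ is linear;
\item[(ii)] every finite substructure of $\bC$ maps to $\bR$;
\item[(iii)] $\bar x\ne0$ for every $x\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly (i) implies (ii). If $\bar x=0$, then $x$ is a rational combination of finitely many of the defining relations of $E$. A finite substructure containing $x$ and the tuples involved cannot map to $\bR$, as $x$ would have to go to $0$. So (ii) implies (iii). Finally, $E$ has countable dimension and so has an injective $\Q$-linear map to $\R$. If (iii) holds, this gives $\bC\to\bR$.
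\end{proof}

For the rest of Section 2, $\bC$ is a linear sandwich.

\begin{lemma}\label{affine}
For each table $f$ of arity $n$ there are unique $e_0,e_1,\dots,e_n\in E$ with
\[
\overline{f(S)}=e_0+\sum_{i\in S}e_i\qquad(S\subseteq[n]).
\]
They satisfy $ke_0+t(e_1+\dots+e_n)=0$, and $e_1,\dots,e_n$ are not all zero.
\end{lemma}

\begin{proof}
Put $F(S)=\overline{f(S)}$, so that $\sum_jF(S_j)=0$ for every cover $(S_1,\dots,S_k)$.

Suppose first that $t\le k-2$. Any two disjoint sets $P,Q$ are the first two members of some cover. Indeed, each point must be put in either $t-1$ or $t$ of the remaining $k-2$ sets, and this is possible. Replacing $P,Q$ by $P\cup Q,\emptyset$ gives another cover. Hence
\[
F(P)+F(Q)=F(P\cup Q)+F(\emptyset),
\]
and $F$ has the stated form. If $t=k-1$, complementation exchanges covers for $t$ with covers for $1$. The previous case then applies to $S\mapsto F([n]\setminus S)$, and again $F$ has the stated form. Uniqueness is clear.

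The cover consisting of $t$ copies of $[n]$ and $k-t$ copies of $\emptyset$ gives the linear relation. Since $e_0=\overline{f(\emptyset)}\ne0$ by Lemma \ref{nonzero}, some $e_i$ with $i\ge1$ is non-zero.
\end{proof}

Let $\OO$ be the set of total orders making $E$ an ordered $\Q$-vector space. It is non-empty, as we can order $E$ lexicographically with respect to a basis. Recording the sign of each vector identifies $\OO$ with a closed subset of $\{-1,0,1\}^E$, so $\OO$ is compact and metrizable.

Fix $\omega\in\OO$. For $v,w\in E$ with $w\ne0$, put
\[
\rho_\omega(v,w)=\inf\{q\in\Q_{>0}:|v|\le q|w|\}\in[0,\infty],
\]
with $\inf\emptyset=\infty$. This is a Borel function of $\omega$. If $w>0$, the vectors $v$ with $\rho_\omega(v,w)<\infty$ form a subspace. On this subspace the \emph{standard part}
\[
\st_w(v)=\sup\{q\in\Q:qw\le v\}
\]
is an order-preserving $\Q$-linear map to $\R$. If $v,v'$ lie in the subspace and $\st_w(v')\ne0$, then
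\begin{equation}\label{ratio}
\rho_\omega(v,v')=|\st_w(v)|\,/\,|\st_w(v')|.
\end{equation}

\begin{definition}\label{leaddef}
Let $f$ be a table with coefficients $e_0,\dots,e_n$ as in Lemma \ref{affine}, and let $\omega\in\OO$. Put $w=\max_{1\le i\le n}|e_i|$, which is positive. The \emph{leading set} of $f$ is
\[
\lead_\omega(f)=\{i\in[n]:\st_w(e_i)\ne0\}.
\]
\end{definition}

Thus $\lead_\omega(f)$ is non-empty, and it indexes the coefficients in the largest archimedean class.

\begin{lemma}\label{minor}
If $\pi:[n]\to[n']$ is injective on $\lead_\omega(f)$, then $\lead_\omega(f^\pi)=\pi(\lead_\omega(f))$.
\end{lemma}

\begin{proof}
The coefficients of $f^\pi$ are $e'_j=\sum_{\pi(i)=j}e_i$ for $j\in[n']$. In $\st_w(e'_j)=\sum_{\pi(i)=j}\st_w(e_i)$ at most one term is non-zero. So $\st_w(e'_j)\ne0$ exactly when $j\in\pi(\lead_\omega(f))$. In particular, $w'=\max_j|e'_j|$ has $0<\st_w(w')<\infty$. By (\ref{ratio}), $\st_{w'}(e_j')$ and $\st_w(e_j')$ vanish for the same $j$.
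\end{proof}

\subsection{Proof of the Main Results}\label{proofs}

From now on an amenable group $G$ acts on $\bC$ as in Theorem \ref{main}. The aim is to prove the following bound, which is uniform in the arity.

\begin{proposition}\label{bounded}
There are a Borel probability measure $\mu$ on $\OO$ and an integer $K\ge1$ such that every table $f$ satisfies
\[
\mu\{\omega:|\lead_\omega(f)|<K\}\ge\tfrac12 .
\]
\end{proposition}

We need two lemmas. The first is the only place where the group is used.

\begin{lemma}\label{gap}
There are a Borel probability measure $\mu$ on $\OO$ and $\delta\in(0,1]$ such that, for all $x,y\in C$,
\[
\mu\{\omega:0<\rho_\omega(\bar x-\bar y,\bar x)<\delta\}\le\tfrac14 .
\]
\end{lemma}

\begin{proof}
The group $G$ acts linearly on $E$, and every vector has an open stabiliser. So the induced action on $\OO$ is continuous, and there is a $G$-invariant Borel probability measure $\mu$.

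For fixed $x,y$, the sets in the statement decrease to the empty set as $\delta\to0$. Hence the inequality holds for all sufficiently small $\delta$. By invariance, the measure of the set depends only on $\delta$ and on the orbit of $(x,y)$. There are finitely many orbits, so one $\delta$ works for all pairs.
\end{proof}

For positive integers $n,m$, define a random pair $(S,S')$ of subsets of $[n]$ as follows. Independently for each $i\in[n]$, choose a uniform sign $\sigma_i\in\{-1,1\}$ and a uniform block number $b(i)\in[m]$. Put
\[
S=\{i:\sigma_i=1\},\qquad S'=S\,\triangle\,b^{-1}(1).
\]

\begin{lemma}\label{noise}
For every $\delta\in(0,1]$ there are $m,K\ge1$ with the following property. Let $L(S)=a_0+\sum_{i\in S}a_i$, where $a_0,\dots,a_n$ are real and at least $K$ of $a_1,\dots,a_n$ are non-zero. Then
\[
\Pr\bigl[\,0<|L(S)-L(S')|<\delta\,|L(S)|\,\bigr]\ge\tfrac12 .
\]
\end{lemma}

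\begin{proof}
Take an integer $r\ge(18/\delta)^2$ and put $m=6r$. Choose $K$ so that a binomial random variable with parameters $K$ and $1/m$ is smaller than $(12m)^2$ with probability at most $1/(12m)$. Define
\[
Y_j=\frac12\sum_{b(i)=j}\sigma_ia_i\quad(j\in[m]),\qquad c=a_0+\frac12\sum_{i=1}^na_i .
\]
Then $L(S)=c+\sum_jY_j$ and $L(S)-L(S')=2Y_1$. Let $y$ be the $r$-th largest of $|Y_1|,\dots,|Y_m|$. We bound the probabilities of three bad events.

(a) \emph{Some $Y_j$ is zero.} Except with probability $1/(12m)$, block $j$ contains at least $(12m)^2$ indices $i$ with $a_i\ne0$. Conditional on any such $b$, Theorem \ref{LO} bounds the probability of $Y_j=0$ by $1/(12m)$. Summing over $j$, this event has probability at most $1/6$.

(b) \emph{$|Y_1|>y$.} At most $r-1$ indices $j$ have $|Y_j|>y$, and the $Y_j$ are exchangeable. So this event has probability at most $(r-1)/m<1/6$.

(c) \emph{$y>0$ and $|L(S)|\le2y/\delta$.} Condition on $b$ and on $|Y_1|,\dots,|Y_m|$, with $y>0$. Reversing all the signs in one block preserves the distribution, so the signs of the non-zero $Y_j$ are independent and uniform. Fix $r$ indices with $|Y_j|\ge y$, and condition also on the other $Y_j$. The interval $[-2y/\delta,2y/\delta]$ is covered by $\lfloor2/\delta\rfloor+1\le3/\delta$ half-open intervals of length $2y$. By Theorem \ref{LO}, the probability is at most $3/(\delta\sqrt r)\le1/6$.

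Outside these three events we have $0<2|Y_1|\le2y<\delta|L(S)|$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounded}]
Take $\mu$ and $\delta$ from Lemma \ref{gap}, and then $m$ and $K$ from Lemma \ref{noise}. Let $f$ be a table of arity $n$, and write $F(S)=\overline{f(S)}$. Choose $\omega$ according to $\mu$ and, independently, choose the random pair $(S,S')$. Let $p$ be the probability that
\begin{equation}\label{event}
0<\rho_\omega\bigl(F(S)-F(S'),\,F(S)\bigr)<\delta .
\end{equation}
For each fixed pair $(S,S')$, Lemma \ref{gap} applies with $x=f(S)$ and $y=f(S')$. Hence $p\le1/4$.

Now fix $\omega$ with $|\lead_\omega(f)|\ge K$, and let $w$ be as in Definition \ref{leaddef}. Put $a_i=\st_w(e_i)$ for $0\le i\le n$. This makes sense for $i=0$ because $e_0$ is a rational combination of $e_1,\dots,e_n$. The function $L(S)=\st_w(F(S))$ satisfies the hypothesis of Lemma \ref{noise}. By that lemma and (\ref{ratio}), the event (\ref{event}) has conditional probability at least $1/2$. Therefore
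\[
\tfrac12\,\mu\{\omega:|\lead_\omega(f)|\ge K\}\le p\le\tfrac14 ,
\]
which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\mu$ and $K$ from Proposition \ref{bounded}. Put $\varepsilon=1/(4K^2)$ and take $n,n'$ from Theorem \ref{LC}. Given an $\varepsilon$-smooth instance of Label Cover, form a structure $\mathbf I$ as follows. Take a copy of $\bT^n$, with elements $(v,S)$, for each $v\in V$. Take a copy of $\bT^{n'}$, with elements $(u,S)$, for each $u\in U$. For each edge $e$ joining $v$ to $u$ and each $S\subseteq[n']$, identify $(u,S)$ with $(v,\pi_e^{-1}(S))$. As $n$ and $n'$ are constants, $\mathbf I$ can be computed in polynomial time.

Suppose that a labelling $\ell$ satisfies every edge. Send $(z,S)$ to $1$ if $\ell(z)\in S$, and to $0$ otherwise. This respects the identifications and gives $\mathbf I\to\bT$. Hence $\mathbf I\to\bC$.

Conversely, suppose that $\mathbf I\to\bC$. We obtain a table $f_z$ for each vertex $z$, with $f_u=f_v^{\pi_e}$ for each edge $e$ joining $v$ to $u$. Choose a single $\omega$ according to $\mu$. Then, independently for each vertex $z$, choose $\ell(z)$ uniformly from $\lead_\omega(f_z)$.

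Call an edge $e$ at $v\in V$ \emph{good} if $|\lead_\omega(f_v)|<K$ and $\pi_e$ is injective on $\lead_\omega(f_v)$. For fixed $v$, the first condition holds with probability at least $1/2$. When it holds, smoothness shows that the second fails for at most a proportion $\binom K2\varepsilon\le1/8$ of the edges at $v$. So the expected proportion of good edges is at least $3/8$.

For a good edge, Lemma \ref{minor} gives $\lead_\omega(f_u)=\pi_e(\lead_\omega(f_v))$. This set has fewer than $K$ elements and contains $\pi_e(\ell(v))$. So, conditional on $\omega$, the edge is satisfied with probability at least $1/K$. It follows that some labelling satisfies a proportion at least $3/(8K)>\varepsilon$ of the edges.

Thus $\mathbf I\to\bC$ in case (i) of Theorem \ref{LC}, and $\mathbf I\not\to\bC$ in case (ii).
\end{proof}

Corollary \ref{omega} follows by taking $G$ to be the automorphism group of the $\omega$-categorical structure of which $\bC$ is a reduct.

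\section{Further results}\label{further}

\subsection{Primitive positive constructions}

A promise problem may be reduced to a CSP by coding each variable as a tuple. This does not avoid the theorem. Let $\bD$ be a structure in any finite relational signature. A \emph{pp-power} of $\bD$ is a structure with domain $D^d$, for some $d$, whose relation is primitive positive definable in $\bD$ when regarded as a relation of arity $kd$.

\begin{corollary}
Let $\bD$ be a first-order reduct of an $\omega$-categorical structure $\mathbf M$ with amenable automorphism group. If some pp-power $\bC$ of $\bD$ satisfies $\bT\to\bC\to\bR$, then $\CSP(\bD)$ is NP-hard.
\end{corollary}

\begin{proof}
The group $\Aut(\mathbf M)$ acts continuously on $D^d$, preserves the relation of $\bC$, and has finitely many orbits on $D^{2d}$. So $\CSP(\bC)$ is NP-hard by Theorem \ref{main}. Replacing each variable by $d$ variables, and each constraint by its defining formula, reduces $\CSP(\bC)$ to $\CSP(\bD)$ in polynomial time.
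\end{proof}

\subsection{A reduction to finite templates}\label{finite}

Now let $(t,k)=(1,3)$. Failure of linearity is witnessed by a finite substructure, so it can be studied without reference to $\omega$-categoricity.

\begin{corollary}\label{reduce}
Let $\bC$ be a sandwich, not assumed to be linear, on which an amenable group acts continuously by automorphisms with finitely many orbits on pairs. Suppose that $\CSP(\bC)$ is in P and that $\mathrm P\ne\mathrm{NP}$. Then there is a finite structure $\bA$ such that $\bT\to\bA\to\bN$ and $\bA\not\to\bR$, and $\PCSP(\bA,\bN)$ is in P.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, $\bC$ is not linear. By Lemma \ref{nonzero}, some finite substructure $\bA$ of $\bC$ does not map to $\bR$. We may enlarge $\bA$ so that it contains the image of a homomorphism from $\bT$. As $\bA\to\bC\to\bN$, an algorithm for $\CSP(\bC)$ solves $\PCSP(\bA,\bN)$.
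\end{proof}

\begin{remarks}
A structure $\bA$ as in Corollary \ref{reduce} would give a tractable strengthening of 1-in-3 versus not-all-equal which the real linear algorithm does not solve. Hardness of $\PCSP(\bA,\bN)$ is known for several families of structures $\bA$: see \cite{CKKNZ} for rainbow-free structures and \cite{NVZ} for structures arising from equations modulo a prime. If it holds for every finite $\bA$ with $\bT\to\bA\to\bN$ and $\bA\not\to\bR$, then the word `linear' can be deleted from Corollary \ref{omega} when $(t,k)=(1,3)$. We do not prove this here. A positive answer to Question \ref{Q} would then require, unless $\mathrm P=\mathrm{NP}$, a structure with no $\omega$-categorical expansion whose automorphism group is amenable.
\end{remarks}

\end{document}
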